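# Aging forces a divergent correlation length in off-equilibrium glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an inequality that relates the aging of a glass to its dynamical susceptibility and to the free energy that it releases. It holds for stochastic jump dynamics with detailed balance, including the Monte Carlo dynamics of binary soft-sphere mixtures. It follows that simple aging or sub-aging forces the dynamical correlation length to diverge. The susceptibility must outgrow $\ln t$, and if the free energy relaxes as $t^{-\lambda}$ the length grows at least as $t^{\lambda/d}$. An explicit model shows that both bounds are optimal in this generality.

A quenched glass slows down for as long as one watches it, while its pair correlations hardly change. Parisi [1] proposed that a divergent length appears in the spatial correlations of the overlap between configurations at two different times. His simulations of a soft-sphere mixture gave a length $R\sim t^{0.16}$ and a susceptibility $\chi_4\sim t^{0.52}$, where $t$ is the waiting time. In this letter we prove that the divergence is a consequence of aging itself, and we bound its rate from below.

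The physical reason is that an aging glass is a clock: its age can be read by measuring the overlap at a fixed time lag. If the $N$ particles move in independent groups of $\chi_4$ particles, the reading has a relative variance of order $\chi_4/N$. A thermal clock pays for its precision with dissipation, and this one must spend a free energy of order $TN/\chi_4$ every time its age doubles. The quench supplies only a finite free energy per particle, so the groups must grow.

The growth found in [1] has since been seen in other simulations [2–4]. For a Lennard-Jones mixture, Parsaeian and Castillo [2] obtained the exponents $0.35$ for the susceptibility and $0.13$ for the length, although a logarithm fitted the length about equally well. On the theoretical side, mode-coupling theory gives a correlation volume proportional to $t^{0.5}$ [5], while a cluster model of record dynamics gives a logarithmic growth [6]. Exact results exist for special coarsening systems, such as the Ising chain and the spherical ferromagnet [7]. The known general inequalities concern equilibrium. One bounds $\chi_4$ by a temperature derivative [8], and another bounds a static point-to-set length by the relaxation time [9]. We know of no general proof that $\chi_4$ grows with the age.

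We use two existing ideas. The first is the thermodynamic uncertainty relation [10] for relaxing systems [11], in the form for state variables due to Koyuk and Seifert [12]. The second is the propensity, i.e. the average over all trajectories that start from one configuration [13]. The new step is to apply the first to the second, and to sum the result over all ages. The closest precedent in glasses is the work of Cugliandolo, Dean and Kurchan [14], who used the decrease of the free energy to bound the violation of the fluctuation-dissipation theorem.

Our main example is the mixture of [1]. There are $N=L^3$ particles of two types in a periodic box of integer side $L$, with

$$H=\sum_{i<j}(a_i+a_j)^{12}\,|x_i-x_j|^{-12}. \tag{1}$$

The radius $a_i$ depends on the type, and pairs with $|x_i-x_j|^2>3$ do not interact. Each particle attempts a symmetric random displacement at rate one, and the move is accepted by the Metropolis rule at inverse temperature $\beta$. The initial state is in equilibrium at any $\beta_0$ with $0<\beta_0<\beta$. Unlike [1], we use a continuous time in place of sweeps, we do not fix the center of mass, and we require the initial temperature to be finite.

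The main inequality needs much less structure. Consider any jump process $X_t$ with time-independent rates $W(X,dY)$, the total rate being bounded for each $N$. Assume detailed balance with respect to a probability $\pi$, i.e. that

$$\nu(dX,dY)=\pi(dX)\,W(X,dY)$$

is symmetric. We write the law of $X_t$ as $\rho_t\pi$ and put

$$\phi(t)=N^{-1}\int d\pi\,\rho_t\ln\rho_t\ \ge 0. \tag{2}$$

This is the excess free energy per particle in units of $T$. We assume that $\phi(0)$ is finite. Throughout, $C$ and $c$ denote positive constants that depend neither on $N$ nor on the times.

For a waiting time $t$ and a lag $\tau$, the overlap of [1] is

$$q(t,\tau)=\frac{\langle Q\rangle}{N},\qquad Q=\sum_i q_i,\qquad q_i=\sum_j w\big(x_i(t+\tau)-x_j(t)\big). \tag{3}$$

Here $j$ runs over the particles of the same type as $i$, and $w(x)=r_0^{12}/(|x|^{12}+r_0^{12})$ with $r_0$ fixed. In the general setting, $Q$ may be any bounded function of $X_t$ and $X_{t+\tau}$.

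To measure aging we fix $b>1$, put $t_k=b^k$, and choose any lag $\tau_k$ for each window $[t_k,t_{k+1}]$. The change of the overlap across the window is

$$\delta_k=|q(t_{k+1},\tau_k)-q(t_k,\tau_k)|.$$

It vanishes in equilibrium. We say that the system *ages* if, for some $b$ and some lags independent of $N$, in the limit $N\to\infty$

$$\delta_k\ge\delta>0\quad\text{for all large }k. \tag{4}$$

This holds whenever $q(t,\tau)$ tends to a nonconstant function $F(\tau/t^\mu)$ with $\mu>0$. Indeed, we may pick $y_1>y_2>0$ with $F(y_1)\ne F(y_2)$ and set $b^\mu=y_1/y_2$ and $\tau_k=y_1t_k^\mu$. The simple aging reported in [1] is the case $\mu=1$, and sub-aging is the case $\mu<1$.

We next define the length, in a general dimension $d$. Divide the box into unit cells $\alpha$. Let $\mu_\alpha$ be the sum of $q_i-q$ over the particles that are in cell $\alpha$ at time $t+\tau$, and put

$$G(r)=N^{-1}\sum_\alpha\langle\mu_\alpha\mu_{\alpha+r}\rangle,\qquad \chi_4(t,\tau)=\sum_rG(r)=N^{-1}\,\mathrm{Var}\,Q .$$

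This is the correlation function of [1], averaged over cells and centered with the ensemble mean. To avoid any fit, we define $R(t,\tau)$ as the smallest integer such that the terms with $|r|_\infty\le R$ add up to at least $\chi_4/2$. The Schwarz inequality gives $|G(r)|\le G(0)$, hence

$$(2R+1)^d\ \ge\ \frac{\chi_4}{2G(0)}. \tag{5}$$

An exponential fit obeys a similar bound, since $|G(r)|\le Ce^{-|r|/\xi}$ implies $(1+\xi)^d\ge c\chi_4$.

Finally, the propensity is $O_\tau(X)=\langle Q\mid X_t=X\rangle$. By the Markov property, this function does not depend on $t$. Its variance is a part of the total variance [13]:

$$\chi_P(t,\tau)\equiv N^{-1}\,\mathrm{Var}\,O_\tau(X_t)\ \le\ \chi_4(t,\tau).$$

For each window we put

$$\chi_k=\frac1{\ln b}\int_{t_k}^{t_{k+1}}\frac{dt}{t}\,\chi_P(t,\tau_k),\qquad R_k=\max_{t_k\le t\le t_{k+1}}R(t,\tau_k),\qquad \phi_k=\phi(t_k).$$

A lower bound on $\chi_k$ is also a lower bound on the window average of $\chi_4$, and by (5) it gives one on $R_k$.

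Our main result is the following sum rule. *For every $N$, every $b>1$, all lags and all $1\le n<m$,*

$$\sum_{k=n}^{m-1}\frac{\delta_k^2}{\chi_k}\ \le\ B\,(\phi_{n-1}-\phi_m),\qquad B=\frac{b\ln b}{b-1}, \tag{6}$$

where $0/0$ is read as $0$. It makes no assumption of aging or scaling, so it applies also to a glass that equilibrates or crystallizes in the end. We shall further prove that for the mixture, at all times,

$$\phi(0)\le C,\qquad G(0)\le C. \tag{7}$$

To state the consequences we first send $N\to\infty$, along a subsequence on which the countably many quantities involved converge in $[0,\infty]$. Inequality (6) survives this limit, and $\phi_k$ then decreases to some $\phi_\infty\ge0$. *If a system satisfies (7) and ages, the following statements hold.*

**(a)** *The series $\sum_k1/\chi_k$, taken over large $k$, converges. In particular $\chi_k\to\infty$ and $R_k\to\infty$. Moreover, for large $n$, at least half of the windows $n\le k<2n$ satisfy*

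$$\chi_k\ \ge\ \frac{\delta^2\,n}{2B(\phi_{n-1}-\phi_\infty)}. \tag{8}$$

*On these windows $\chi_k/\ln t_k\to\infty$.*

**(b)** *If $\phi_k-\phi_\infty\le Ct_k^{-\lambda}$ with $\lambda>0$, then for all large $k$*

$$\chi_k\ge c\,t_k^{\lambda},\qquad R_k\ge c\,t_k^{\lambda/d}. \tag{9}$$

**(c)** *For lattice spins in $d\ge2$ with bounded finite-range interactions and Glauber dynamics, the windows in (8) satisfy*

$$\chi_k\ge c\,(\ln t_k)^{d/(d-1)},\qquad R_k\ge c\,(\ln t_k)^{1/(d-1)}. \tag{10}$$

We start with the proof of (6). Write $\nabla u=u(Y)-u(X)$, and let $\mathcal Lu(X)=\int W(X,dY)\nabla u$ be the generator. Detailed balance gives $\rho_s=e^{s\mathcal L}\rho_0$. The entropy production per particle is

$$\sigma(s)=\frac1{2N}\int d\nu\,\nabla\rho_s\,\nabla\ln\rho_s\ \ge0,$$

and the $H$-theorem states that

$$\int_{t'}^{t''}\sigma(s)\,ds\ \le\ \phi(t')-\phi(t''). \tag{11}$$

If $\rho_{t'}$ is bounded away from $0$ and $\infty$, (11) is an equality and follows by differentiating (2). In general, we clip $\rho_{t'}$ to $[1/M,M]$, normalize it, and let $M\to\infty$. The initial free energy converges, and $\rho_s$ converges in $L^1(\pi)$. Fatou's lemma, applied to $\sigma$ and to $\phi(t'')$, then gives (11).

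Fix $t$ and $\tau$, and put $u_s=e^{(t-s)\mathcal L}O_\tau$ for $0\le s\le t$. The mean $\langle u_s(X_s)\rangle$ equals $Nq(t,\tau)$ for every $s$. The second moment obeys

$$\frac{d}{ds}\langle u_s(X_s)^2\rangle=\int d\pi\,\rho_s\big[\mathcal L(u_s^2)-2u_s\mathcal Lu_s\big]=\int d\nu\,\bar\rho_s(\nabla u_s)^2\equiv V(s),$$

where $\bar\rho=[\rho(X)+\rho(Y)]/2$ and we have used the symmetry of $\nu$. The variance of $u_0(X_0)$ is nonnegative and $u_t=O_\tau$, so

$$\int_0^tV(s)\,ds\ \le\ N\chi_P(t,\tau). \tag{12}$$

Since $O_\tau$ does not depend on $t$, we have $N\partial_tq=\langle\mathcal LO_\tau(X_t)\rangle$. The generator commutes with the evolution, so this number can be computed at any earlier time $s$:

$$N\partial_tq(t,\tau)=\int d\pi\,\rho_s\,\mathcal Lu_s=-\frac12\int d\nu\,\nabla\rho_s\,\nabla u_s .$$

The logarithmic mean of two numbers does not exceed their arithmetic mean, i.e. $(\nabla\rho)^2/\bar\rho\le\nabla\rho\,\nabla\ln\rho$. The Schwarz inequality therefore gives, for every $s\le t$,

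$$N|\partial_tq(t,\tau)|\ \le\ \sqrt{N\,V(s)\,\sigma(s)/2}\,.$$

We average this over $s$ with the normalized weight $2s/t^2$, apply the Schwarz inequality again, and use (12). The result is

$$[\partial_tq(t,\tau)]^2\le\chi_P(t,\tau)\,J(t),\qquad J(t)=\frac{2}{t^4}\int_0^ts^2\sigma(s)\,ds. \tag{13}$$

A constant weight would give the relation of [12] for the observable $O_\tau$. The linear weight, as in Hardy's inequality, makes the bound integrable over the ages:

$$\int_0^{t''}tJ(t)\,dt=\int_0^{t''}\Big(1-\frac{s^2}{t''^2}\Big)\sigma(s)\,ds\ \le\ \phi(0)-\phi(t''). \tag{14}$$

Note that $J$ does not depend on the lag.

The initial state was arbitrary, so we may move the origin of time to $t_{n-1}$. For $t\ge t_n$ we have $t\le\frac b{b-1}(t-t_{n-1})$. The function $J$ built from the new origin thus satisfies

$$\int_{t_n}^{t_m}tJ(t)\,dt\ \le\ \frac b{b-1}\,(\phi_{n-1}-\phi_m).$$

On the other hand, (13) gives for each $k\ge n$

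$$\delta_k^2\le\Big(\int_{t_k}^{t_{k+1}}\sqrt{\chi_P(t,\tau_k)J(t)}\,dt\Big)^2\le\chi_k\ln b\int_{t_k}^{t_{k+1}}tJ(t)\,dt .$$

Dividing by $\chi_k$ and summing over $k$ proves (6).

Statements (a) and (b) follow at once. For large $n$, (4) and (6) give

$$\sum_{k\ge n}\frac1{\chi_k}\ \le\ \frac{B(\phi_{n-1}-\phi_\infty)}{\delta^{2}}.$$

If more than $n/2$ windows violated (8), they alone would exceed this bound. Keeping only the term $k=n$ gives the first half of (9). The statements about $R_k$ follow from (5) and (7).

When the free energy relaxes as a power, a much weaker form of aging is enough. Suppose only that, for some $\delta>0$ and arbitrarily large $n$, there are $m>n$ and a lag $\tau$ with $|q(t_m,\tau)-q(t_n,\tau)|\ge\delta$. This is the case whenever the iterated limits $t\to\infty$ and $\tau\to\infty$ of $q$ exist and differ. Take $\tau_k=\tau$ and apply (6) to each window separately:

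$$\delta\ \le\ \sum_{k=n}^{m-1}\delta_k\ \le\ C\sum_{k=n}^{m-1}\big(\chi_k\,t_k^{-\lambda}\big)^{1/2}.$$

For any $\epsilon>0$, the sum $\sum_{k\ge n}t_k^{-\epsilon/2}$ tends to zero as $n$ grows. Hence $\chi_k\ge t_k^{\lambda-\epsilon}$ for some $k\ge n$, once $n$ is large. The exponent $\lambda$ is thus reached along a sequence of times, however slow the aging is.

We now prove (7) for the mixture. Some care is needed, because neither the potential nor the local density is bounded. Let $Z_\beta\le1$ be the average of $e^{-\beta H}$ over independent uniform positions. Consider the event that each unit cell has one particle in its central cube of side $1/2$. It has probability $N!\,(8N)^{-N}\ge(8e)^{-N}$, and on it $H\le CN$. Hence $-\ln Z_\beta\le CN$, and the same holds at $\beta_0$.

Let $D(t)\ge0$ be the relative entropy of the state at time $t$ with respect to the uniform distribution. Then

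$$N\phi(t)=D(t)+\beta\langle H\rangle_t+\ln Z_\beta . \tag{15}$$

Initially $D(0)+\beta_0\langle H\rangle_0=-\ln Z_{\beta_0}\le CN$, and both terms on the left are nonnegative. So $\phi(0)\le C$. Since $\phi$ decreases, (15) also gives $\langle H\rangle_t\le CN$ at all times.

The energy controls the local density. Suppose that a cell contains $n\ge2$ particles, and divide it into $h^3$ equal cubes, with $h=\lfloor(n/2)^{1/3}\rfloor$. At least $n-h^3\ge n/2$ pairs share a small cube. Each such pair is within distance $\sqrt3/h$, so its energy is at least $cn^4$. All terms of $H$ are nonnegative, so the occupation numbers satisfy $\sum_\alpha n_\alpha^5\le N+CH$. In particular,

$$N^{-1}\sum_\alpha\langle n_\alpha(t)^4\rangle\le C. \tag{16}$$

Let $Q_\alpha$ be the sum of the $q_i$ in cell $\alpha$. Let $\bar w(r)$ be the maximum of $w$ between two cells at separation $r$, so that $\sum_r\bar w(r)\le C$. Then $Q_\alpha\le n_\alpha(t+\tau)\sum_r\bar w(r)\,n_{\alpha+r}(t)$, and consequently

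$$Q_\alpha^2\le C\sum_r\bar w(r)\big[n_\alpha(t+\tau)^4+n_{\alpha+r}(t)^4\big].$$

By (16), $N^{-1}\sum_\alpha\langle Q_\alpha^2\rangle$ is bounded, and so is $q$. Since $\mu_\alpha=Q_\alpha-q\,n_\alpha(t+\tau)$, we obtain $G(0)\le C$. Thus, at any temperature, *if the soft-sphere mixture ages, its dynamical correlation length diverges.*

We turn to (c), for which the precise setting is as follows. The spins take finitely many values on a periodic lattice of $N=L^d$ sites, and each site is a cell with a bounded local overlap $q_i$. The function $\beta H$ is a sum of terms of diameter at most $r_1$. The terms that contain any given site have a total maximum norm at most $K$. The moves are changes of a single spin, and each has a rate at least $c_0>0$. We assume neither translation invariance nor a particular initial state, so every sample of a spin glass with bounded couplings is included.

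Changing the spins in a set $\Gamma$ changes $\beta H$ by at most $2K|\Gamma|$. Every configuration of $\Gamma$ therefore has an equilibrium probability at least $e^{-C|\Gamma|}$, and any law on $\Gamma$ has a relative entropy at most $C|\Gamma|$. Taking for $\Gamma$ the whole lattice gives $\phi(0)\le C$, while $G(0)\le C$ is immediate. By (8), it remains to prove that for large $t$ and $L\to\infty$

$$\phi(t)\le C(\ln t)^{-1/(d-1)}. \tag{17}$$

This is a quantitative form of Holley's free-energy argument [15], and the tools are standard [16].

Consider first a box $\Lambda$ with sides at most $\ell$. Let $\pi_\Lambda$ be its Gibbs measure with arbitrary fixed spins outside, and put

$$\mathcal E_\Lambda(h)=\tfrac12\sum_{X,Y}\pi_\Lambda(X)W(X,Y)(\nabla h)^2,\qquad \mathrm{Ent}_\Lambda(f)=\pi_\Lambda(f\ln f)-\pi_\Lambda(f)\ln\pi_\Lambda(f).$$

Join any two configurations $X,Y$ by changing their spins in lexicographic order. When the path reaches a site $i$, its configuration $Z$ agrees with $Y$ before $i$ and with $X$ from $i$ on. Let $Z^*$ be the configuration with the opposite choices. The triple $(i,Z,Z^*)$ determines $X$ and $Y$.

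Only interactions that cross the cut at $i$ contribute to $H(X)+H(Y)-H(Z)-H(Z^*)$, and they lie near one hyperplane. Hence

$$\pi_\Lambda(X)\pi_\Lambda(Y)\le e^{C\ell^{d-1}}\pi_\Lambda(Z)\pi_\Lambda(Z^*).$$

Applying the Schwarz inequality along each path and summing over $Z^*$, we find $\mathrm{Var}_\Lambda h\le c_0^{-1}\ell^de^{C\ell^{d-1}}\mathcal E_\Lambda(h)$.

Rothaus' inequality [17] states that $\mathrm{Ent}(h^2)\le\mathrm{Ent}\big((h-\pi_\Lambda h)^2\big)+2\,\mathrm{Var}\,h$. The first term on the right is at most $\ln(1/\min\pi_\Lambda)\,\mathrm{Var}\,h\le C\ell^d\,\mathrm{Var}\,h$. Therefore

$$\mathrm{Ent}_\Lambda(h^2)\le\theta_\ell\,\mathcal E_\Lambda(h),\qquad\theta_\ell=e^{C\ell^{d-1}}. \tag{18}$$

Now let $\Gamma$ be a grid of slabs of thickness $r_1$ and spacing $\ell\le L$, so that $|\Gamma|\le CN/\ell$. Given the spins in $\Gamma$, the measure $\pi$ is a product over the remaining boxes. The relative entropy $N\phi$ is that of the spins in $\Gamma$ plus the conditional one of the rest, and $\mathrm{Ent}$ is subadditive over the factors of a product measure. Using (18) and $4(\nabla\sqrt\rho)^2\le\nabla\rho\,\nabla\ln\rho$, we get

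$$N\phi\ \le\ C|\Gamma|+\sum_\Lambda\pi\big(\mathrm{Ent}_\Lambda\,\rho_t\big)\ \le\ \frac{CN}{\ell}+\frac{\theta_\ell}{4}N\sigma .$$

On a finite state space $\sigma=-d\phi/dt$, so $\phi(t)\le C/\ell+\phi(0)e^{-4t/\theta_\ell}$. Choosing the largest $\ell$ with $\theta_\ell\le\sqrt t$ proves (17), and with it (c). The length in (10) is the one that the droplet theory [18] gives for the largest allowed barrier exponent, $\psi=d-1$. Here no droplets have been assumed.

We finally show that (a) and (b) cannot be improved without further assumptions. Let $g(t)\ge1$ be nondecreasing for $t\ge1$, with $g(t)/t^\gamma$ nonincreasing for some $\gamma<1$. *There is a system that satisfies (7), ages, and has $\chi_4(t,\tau_k)\le Cg(t)$ in every window, if and only if*

$$\int_1^\infty\frac{dt}{t\,g(t)}<\infty. \tag{19}$$

Necessity is statement (a). For sufficiency we build a reversible model in the spirit of record dynamics [6].

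Let $v_l$ be the smallest power of $2^d$ that is at least $g(2^l)$. Tile a lattice of $N=v_M$ sites with nested cubes of levels $l=0,\dots,M$ and volumes $v_l$. Each cube of level $l$ carries a variable with values $0$ and $1$. It starts at $0$ and flips at rate $2^{-l}$, independently of all the others. The measure $\pi$ is uniform, and $\phi(0)=\ln2\sum_l1/v_l$ is bounded by (19).

Let $h_i(t)$ be the highest level at which the cube containing site $i$ carries a $1$, with $h_i=-1$ if there is none. Put $q_i=1$ if $h_i(t+\tau)=h_i(t)$, and $q_i=0$ otherwise. We take $M\to\infty$. The model is not of finite range, so (c) does not apply to it.

This model ages. Let $l=\lfloor\log_2t\rfloor$ and $1\le j\le l$. Summing the flip rates gives $P(h_i(t)\ge l+j)\le2^{2-j}$. Each variable of level at most $l$ is zero with probability at most $(1+e^{-2})/2<0.6$, so $P(h_i(t)\le l-j)\le0.6^j$. Thus $h_i(t)$ stays close to $\log_2t$, and $q\to0$ as $\tau/t\to\infty$.

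On the other hand, $h_i$ can change during the lag only if $h_i(t)\le l-j$ or if a variable of level above $l-j$ flips. Hence $1-q\le0.6^j+2^{j-l}\tau$, and at large $t$ we have $q\to1$ as $\tau/t\to0$. So (4) holds with $\delta=1/2$, a large $b$, and $\tau_k=\sqrt b\,t_k$.

To bound the susceptibility, take two sites whose first common cube has level $p$. The probability that one of their common variables flips before $t+\tau$ is at most $2^{1-p}(t+\tau)$. If none flips, their overlaps equal those computed from the levels below $p$, and these are independent. Their covariance is therefore at most $2^{2-p}(t+\tau)$ in absolute value. For $\tau\le Ct$ this gives

$$\chi_4\ \le\ v_l+C\sum_{p>l}v_p\,2^{l-p}\ \le\ Cg(t), \tag{20}$$

because $v_p\le2^d\,2^{\gamma(p-l)}v_l$. This proves the claim.

In particular, take $g=t^\lambda$ with $0<\lambda<1$. A variable of level $p$ has a relative entropy at most $\exp(-4t2^{-p})$. Summing with the weights $1/v_p$ gives $\phi(t)\le Ct^{-\lambda}$, so the lower bound (9) and the upper bound (20) have the same order. The series in (20) converges geometrically, and hence $R\le Ct^{\lambda/d}$ whenever $\chi_4\ge ct^\lambda$. Both exponents in (9) are thus attained. For $d=3$ and $\lambda=1/2$ they are the values $1/2$ and $1/6$ suggested in [1].

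These results constrain the growth laws that have been proposed. If $R\sim t^{1/z}$ and the free energy relaxes with exponent $\lambda$, then (9) reads

$$\lambda z\le d.$$

When the entropy approaches its limit from above, $\phi-\phi_\infty$ is at most $\beta$ times the excess energy per particle, and $\lambda$ may be taken from the energy. The values quoted in [1], $\lambda z=1$ for ferromagnets and $\lambda z\approx2.5$ for three-dimensional spin glasses, obey the inequality. At the other extreme, the law $\chi_4\propto\ln t$ just fails the test (19). It may describe a finite range of times, but it cannot be the asymptotic law of an aging system in our class. Since all our lower bounds hold for the propensity, the growing correlations are already present in the configuration at the waiting time.

We have not proved that the mixture ages forever, and we have not computed its exponents. What we have proved is that the aging and the growing length reported in [1] are not independent facts: for as long as the first lasts, (6) enforces the second. It remains open whether a finite-range model attains the exponent in (10), and whether a relation like (6) holds for Newtonian dynamics.
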